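# Short Proofs of Decidability and Hardness for Path Feasibility of String-Manipulating Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hague, Lin, Rümmer and Wu proved that path feasibility of string-manipulating programs is decidable under two semantic conditions. They also proved that an expressive language SL meets these conditions and has non-elementary complexity. We give a short, self-contained proof of this result. Decidability follows from three identities on sets of stores. The main simplification is in the lower bound, whose original proof uses recursively nested addresses. We need no addresses: when a table is repeated with one extra letter between copies, evenly spaced marks visit each of its columns in turn. The reduction uses three fixed operations over an eight-letter alphabet.

## 1 Introduction

Symbolic execution analyses a program one path at a time. When the data are strings, a path is a program generated by

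$$S ::= \quad y := f(x_1,\dots,x_r) \ \mid\ \mathbf{assert}(g(x_1,\dots,x_r)) \ \mid\ S;S,$$

where $f:(\Sigma^*)^r\to 2^{\Sigma^*}$ is an operation, possibly partial or nondeterministic, and $g\subseteq(\Sigma^*)^r$. The path is *feasible* if some execution on some input passes every assertion and reaches the end.

Feasibility is undecidable in general. Decidable straight-line fragments were found for concatenation with one-way transducers [9] and for $\mathsf{replaceAll}$ [1]. Chen et al. [2] generalised both with two semantic conditions, which allow regular constraints to be propagated backwards along the path. Later work recast this propagation as a proof system and extended its scope [3, 6].

The language SL of [2] satisfies the two conditions, but its feasibility problem is non-elementary. This lower bound is by far the longest part of the argument [2, Appendix A]. Each tile of a tiling is preceded by its column address, which is itself a row of tiles with addresses, and so on. A multi-pass transducer at each level sends equality and successor tests on addresses to the level below. *Can every column be checked without naming any of them?*

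**Contributions.** We prove the following in full.

1. The two conditions imply decidability (Theorem 3.1, which is [2, Theorem 3.5]).
2. SL is decidable, and is non-elementary already with two-way transducers alone, or with one-way transducers and $\mathsf{replaceAll}$ (Theorem 4.1, which is [2, Theorem 4.5 and Proposition 4.7]).

For decidability, the gain is in bookkeeping. The idea is still the backward propagation of [2], written as a predicate transformer in the manner of Dijkstra [4]. This removes single-assignment form, the guessing of disjuncts and the rewriting of programs. The pre-image constructions for SL follow [1, 2] and are included with proofs.

For the lower bound, the argument is different. Each level hands only a number $N$ to the next, in the form of the language $(10^{N-1})^+$. The congruence $|w|\equiv1\pmod N$ then does the work of the addresses and of all the tests on them.

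Using a ruler to describe a counter, whose run is a longer ruler, is the method of Meyer and Stockmeyer [10]. Producing copies of a word with $\mathsf{replaceAll}$ is taken from [2]. Related iterated-exponential bounds, for iterated stack automata, are due to Engelfriet [5]. Our addition is the column check of Lemma 4.4. No hardness result is assumed.

## 2 Preliminaries

**Automata and transducers.** FA means nondeterministic finite automaton. A *one-way transducer* (FT) is an FA in which each transition reads one letter and outputs a word. A *two-way transducer* (2FT) may move in both directions between two end markers, on which it outputs nothing. It starts on the left marker and accepts on the right marker in a final state. We write $T(w)$ for the set of outputs of accepting runs on $w$. FTs are a special case of 2FTs.

We use the following textbook facts [7, 8]. Regular languages are effectively closed under Boolean operations, concatenation, star, reversal and inverse morphisms, and their emptiness is decidable. Every nondeterministic two-way finite automaton can be effectively converted into an equivalent FA.

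**Recognisable relations.** A relation is *recognisable* if it is a finite union of products $L_1\times\dots\times L_r$ of regular languages. It is represented by FAs for the factors. The *pre-image* of a language $L$ under an operation $f$ is

$$\mathsf{Pre}_f(L)=\{\vec u : f(\vec u)\cap L\ne\emptyset\}.$$

**Complexity.** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-EXPSPACE consists of the languages decidable in space $\exp_k(p(n))$ for some polynomial $p$. These classes increase strictly with $k$, by the space hierarchy theorem [7]. Hence a problem that is hard for all of them under polynomial-time reductions lies in none of them, that is, it is *non-elementary*.

## 3 Decidability under the Semantic Conditions

The two conditions of [2] on a path $S$ are as follows.

> **RegMonDec.** Every relation asserted in $S$ is recognisable, with a computable representation.

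> **RegInvRel.** For every operation $f$ of $S$ and every regular $L$, the relation $\mathsf{Pre}_f(L)$ is recognisable, with a representation computable from $f$ and an FA for $L$.

**Theorem 3.1.** *Feasibility is decidable for paths satisfying RegMonDec and RegInvRel.*

*Proof.* A *store* assigns a word to each variable of the path. A *box* is a set of stores $B=\prod_v B_v$ with every $B_v$ regular. Finite unions of boxes are effectively closed under intersection.

Write $[\vec x\in g]$ for the set of stores in which $\vec x$ satisfies $g$. For recognisable $g$ this is a finite union of boxes, since a product $L_1\times\dots\times L_r$ gives the box with $B_v=\bigcap_{i:\,x_i=v}L_i$ (an empty intersection being $\Sigma^*$).

Let $\langle S\rangle W$ be the set of stores from which some successful execution of $S$ ends in $W$. Then $\langle S\rangle$ distributes over unions, and for a box $B$,

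$$
\begin{aligned}
\langle \mathbf{assert}(g(\vec x))\rangle B&=[\vec x\in g]\cap B,\\
\langle y:=f(\vec x)\rangle B&=[\vec x\in \mathsf{Pre}_f(B_y)]\cap B^{y},\\
\langle S_1;S_2\rangle B&=\langle S_1\rangle\langle S_2\rangle B,
\end{aligned}
$$

where $B^y$ is $B$ with its $y$-component replaced by $\Sigma^*$. The second identity says that $f$ can return a word of $B_y$, and that the other variables, which do not change, already lie in their components. It holds even if $y$ occurs in $\vec x$.

By the two conditions and induction on $S$, the operator $\langle S\rangle$ effectively preserves finite unions of boxes. Apply it to the box of all stores. The path is feasible exactly when one of the resulting boxes has no empty component, which is decidable. ∎

## 4 The Constraint Language SL

The paths of SL use the operations $x\circ y$ (concatenation), $\mathsf{reverse}(x)$, $T(x)$ for a 2FT $T$, and $\mathsf{replaceAll}_e(x,y)$. Their assertions are explicitly represented recognisable relations.

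Here $e$ is a regular expression that does not match the empty word. The word $\mathsf{replaceAll}_e(u,v)$ is obtained from $u$ by replacing the leftmost longest match of $e$ with $v$, and continuing in the same way after that match.

**Theorem 4.1.** *Path feasibility for SL is decidable. It is non-elementary even if the only operations are (a) 2FTs, or (b) FTs and $\mathsf{replaceAll}$.*

The theorem follows from Theorem 3.1 and the next two propositions.

**Proposition 4.2.** *Every path of SL satisfies RegMonDec and RegInvRel.*

**Proposition 4.3.** *Over a fixed eight-letter alphabet, fragments (a) and (b) are $k$-EXPSPACE-hard for every $k$.*

### 4.1 Pre-images of the operations

*Proof of Proposition 4.2.* RegMonDec holds by definition. For RegInvRel, let $\mathcal A$ be a complete deterministic automaton for $L$, with state set $Q$.

The pre-image under reversal is the reverse of $L$. The pre-image under concatenation is $\bigcup_{q\in Q}L_q\times L'_q$, where $L_q$ consists of the words leading to $q$ and $L'_q$ of those accepted from $q$. For a transducer $T$, running $\mathcal A$ on the output as it is produced gives a two-way automaton for $\mathsf{Pre}_T(L)$.

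For $\mathsf{replaceAll}_e(u,v)$, let $E$ be the language of $e$. Cut $u$ into tokens by repeatedly removing the longest prefix in $E\cup\Sigma$. The operation replaces the tokens in $E$ with $v$ and keeps the others.

Write a new letter $\diamond$ after each token. Let $\Delta=\Sigma\cup\{\diamond\}$, and let $\pi$ erase $\diamond$. The correctly cut words form the regular language

$$\big((E\cup\Sigma)\diamond\big)^*\ \setminus\ (\Sigma^*\diamond)^*\big(\pi^{-1}(E)\cap\Delta^*{\diamond}\Delta^*\Sigma\big)\Delta^*,$$

because the subtracted part says that some token extends to a longer match. An FT $T$ can therefore guess and verify the cuts, output a new letter $\flat$ for each token in $E$, and copy the other tokens.

For a map $\tau:Q\to Q$, let $V_\tau$ be the regular language of words that act on $Q$ as $\tau$. Let $L_\tau$ be the language of $\mathcal A$ extended so that $\flat$ acts as $\tau$. The required pre-image is $\bigcup_\tau \mathsf{Pre}_T(L_\tau)\times V_\tau$. ∎

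### 4.2 Checking a table with a ruler

Let $\Theta$ be the set of four *tiles* $\binom ab$ with $a,b\in\{0,1\}$, and let $\Sigma=\Theta\cup\{0,1,\#,{\dashv}\}$. A word over $\Theta$ has an upper and a lower track. Put

$$F=(\#\Theta^*)^+{\dashv}.$$

For $N\ge2$, a word $\#u_1\#u_2\cdots\#u_m{\dashv}$ in $F$ is an *$N$-table* if

- every row $u_i$ has $N-1$ tiles, and
- the lower track of $u_i$ equals the upper track of $u_{i+1}$ for all $i<m$.

The *ruler* of period $N$ is the language $R_N=(10^{N-1})^+$.

We use two operations, neither of which depends on $N$. The first is $\mathsf{Rep}(w)=\{w^t:t\ge1\}$. The second is an FT $\mathsf{Check}$. It nondeterministically marks some input letters, and outputs $1$ for each marked letter and $0$ for each unmarked one. It accepts if both of the following hold.

- **(C1)** Up to and including the first $\dashv$, the marked letters are exactly the occurrences of $\#$ and $\dashv$.
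- **(C2)** Whenever two consecutive marked letters are tiles $\binom ab$ and $\binom cd$ with no $\dashv$ between them, we have $b=c$.

Its state records whether it has seen $\dashv$, and the last marked letter, which it forgets at each $\dashv$.

**Lemma 4.4.** *Let $N\ge2$ and $w\in F$. Then $w$ is an $N$-table if and only if $\mathsf{Check}(w^t)\cap R_N\neq\emptyset$ for some $t\ge1$.*

*Proof.* Number positions and copies from $0$. The output on $w^t$ lies in $R_N$ exactly when $N$ divides $t|w|$ and the marked positions are precisely the multiples of $N$. For this marking, (C1) is equivalent to every row of $w$ having $N-1$ tiles. Both sides of the lemma imply this property, so assume it.

Then $|w|\equiv1\pmod N$, so $N$ divides $t|w|$ exactly when it divides $t$. Moreover, position $p$ of copy $j$ is marked exactly when

$$p\equiv-j\pmod N.$$

Thus copy $j$ has just its column $-j \bmod N$ marked, where column $0$ holds the separators. In a column of tiles, (C2) says that each lower bit equals the upper bit in the next row.

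If $t$ is a positive multiple of $N$, every column is marked in some copy. So (C2) holds exactly when $w$ is an $N$-table. This gives both directions, taking $t=N$ when $w$ is a table. ∎

**Example 4.5.** For $N=3$ and $w=\#\alpha\beta\#\gamma\delta{\dashv}$, marking every third letter of $w^3$ gives

$$\underline{\#}\,\alpha\,\beta\,\underline{\#}\,\gamma\,\delta\,\underline{\dashv}\qquad \#\,\alpha\,\underline{\beta}\,\#\,\gamma\,\underline{\delta}\,{\dashv}\qquad \#\,\underline{\alpha}\,\beta\,\#\,\underline{\gamma}\,\delta\,{\dashv}.$$

The first copy checks the row lengths, the second compares $\beta$ with $\delta$, and the third compares $\alpha$ with $\gamma$.

### 4.3 Checking a longer ruler with a table

Read tracks as binary numbers, least significant bit first, and put

$$Z=\tbinom01\tbinom00^*,\qquad I=\tbinom10^*\tbinom01\Big(\tbinom00+\tbinom11\Big)^*,\qquad O=\tbinom10^*.$$

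Among rows of $n\ge1$ tiles, $Z$ describes the row with $0$ above $1$. Likewise $I$ describes the rows with some $i$ above $i+1$, and $O$ the row with $2^n-1$ above $0$. Let

$$C=\#Z\,(\#I)^*\,\#O.$$

The FT $\mathsf{Count}$ accepts only inputs in $(10^*)^+$. It replaces each maximal block $10^j$ with an arbitrary word of $C$ of the same length, and appends $\dashv$ to the whole output. To do so, it guesses one output letter per input letter and runs an FA for $C$ on each output block. It also guesses which input letter is the last, in order to append $\dashv$. All its outputs lie in $F$.

**Lemma 4.6.** *Let $N\ge2$ and $z\in\Sigma^*$. Then $z\in R_{N2^{N-1}}$ if and only if $\mathsf{Count}(z)$ contains an $N$-table.*

*Proof.* Suppose an output is an $N$-table. Each block of $z$ was replaced with a word of $C$ made of whole rows. Consecutive rows match, so their upper tracks are $0,1,\dots,2^{N-1}-1$, in this order. Each row takes $N$ letters with its $\#$. Hence every block has length $N2^{N-1}$.

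Conversely, if $z\in R_{N2^{N-1}}$, replace each block with this full cycle of the counter. A cycle ends with lower track $0$ and begins with upper track $0$, so the output is an $N$-table. ∎

### 4.4 The reduction

*Proof of Proposition 4.3.* Given $N_0\ge2$, put $N_{j+1}=N_j2^{N_j-1}$ and define the paths

$$
\begin{aligned}
P_0:&\quad x:=\mathsf{Rep}(x);\ \ x:=\mathsf{Check}(x);\ \ \mathbf{assert}(x\in R_{N_0}),\\
P_{j+1}:&\quad x:=\mathsf{Rep}(x);\ \ x:=\mathsf{Check}(x);\ \ x:=\mathsf{Count}(x);\ \ P_j.
\end{aligned}
$$

We claim that *$P_j$ can succeed on an input $w\in F$ exactly when $w$ is an $N_j$-table.* For $j=0$ this is Lemma 4.4. If it holds for $j$, then by Lemma 4.6 the suffix $x:=\mathsf{Count}(x);P_j$ can succeed exactly when $x\in R_{N_{j+1}}$. Lemma 4.4 then gives the claim for $j+1$.

Now fix a language in $k$-EXPSPACE. Let $M$ be a deterministic machine for it, with a single one-way infinite tape and a non-accepting initial state. On input $v$ it uses at most $\exp_k(p(|v|))$ cells, for some polynomial $p\ge1$.

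Code the possible contents of a cell, including the state if the head is there, by distinct bit strings of a common length $d$. Code a configuration by listing its cells, followed by fewer than $d$ padding zeros. Let $H_v$ consist of the words of $F$ in which

- every row has a configuration on its upper track and the successor configuration on its lower track,
- the first upper track is the initial configuration on $v$, with any number of trailing blanks, and
- the last lower track is an accepting configuration.

A step changes at most two adjacent cells, so an FA for $H_v$ can be built in polynomial time. By construction, $H_v$ contains an $N$-table exactly when $M$ accepts $v$ within $\lfloor (N-1)/d\rfloor$ cells.

Take $N_0=d\,p(|v|)+1$. For $s\ge1$, the inequality $N>ds$ implies $N2^{N-1}>d\,2^s$. Hence $N_k>d\exp_k(p(|v|))$, and the path

$$\mathbf{assert}(x\in H_v);\ P_k$$

is feasible exactly when $M$ accepts $v$. It is computable in polynomial time. Renaming variables puts it in single-assignment form, if desired.

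It remains to express $\mathsf{Rep}$ in each fragment. In (a), use the 2FT that copies its input and then either accepts or silently rewinds and starts again. In (b), replace each $x:=\mathsf{Rep}(x)$ with

$$\mathbf{assert}(y\in0^+);\ \ x:=\mathsf{replaceAll}_0(y,x),$$

where $y$ is a fresh input variable. ∎

**Remark 4.7.** A 2FT followed by an FT is again a 2FT, by the product construction. Each level of $P_k$ is therefore a single 2FT, and $k+1$ of them suffice for $k$-EXPSPACE-hardness. This matches the count in [2, Appendix A]. Here the alphabet and the transducers are also independent of $k$, $M$ and $v$.

## 5 Conclusion

Decidability holds because taking pre-images along a path preserves finite unions of boxes. The non-elementary lower bound comes from alternating two steps: a ruler of period $N$ checks $N$-tables, and $N$-tables check a ruler of period $N2^{N-1}$. The EXPSPACE results for the restricted fragments in [2, Section 5] are separate theorems and are not treated here.
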